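# A short proof of the Bally–Caramellino tube estimate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bally and Caramellino bounded from below the probability that a diffusion stays in an anisotropic tube around a skeleton path, assuming that the diffusion fields and their first brackets span along the path. We prove their theorem by exhibiting one explicit submartingale, built from a polynomial of degree four. The tools are Taylor's formula, Itô's formula and linear algebra. The proof also removes the loss parameter in their exponent, works for every square-integrable control, and gives the optimal dependence on the nondegeneracy constant for thin tubes.

## 1. Statement and previous results

Let $W$ be a standard Brownian motion in $\mathbb R^d$, let $T>0$, and let $\phi\in L^2([0,T];\mathbb R^d)$. Suppose that a continuous adapted process $X$ and a deterministic path $x$, both in $\mathbb R^k$, solve on $[0,T]$
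$$
dX_t=\sum_{j=1}^d\sigma_j(t,X_t)\circ dW^j_t+b(t,X_t)\,dt,\qquad 
\dot x_t=\sum_{j=1}^d\sigma_j(t,x_t)\phi^j_t+b(t,x_t),\qquad X_0=x_0 .
$$
Put $\sigma_{ij}=(\nabla\sigma_j)\sigma_i$. Then $[\sigma_i,\sigma_j]=\sigma_{ij}-\sigma_{ji}$, and the Itô drift of $X$ is $b+\frac12\sum_j\sigma_{jj}$. With all fields evaluated at $(t,x_t)$, define
$$
M_R(t)=R\sum_i\sigma_i\sigma_i^*+R^2\sum_{i\ne j}[\sigma_i,\sigma_j][\sigma_i,\sigma_j]^*,
\qquad |y|_{t,R}^2=\langle M_R(t)^{-1}y,y\rangle .
$$
This is the norm written $|y|_{A_R(t,x_t)}$ in [1].

For $\mu\ge1$ and $0<h\le1$, let $L(\mu,h)$ be the class of nonnegative measurable functions $g$ with $g_t\le\mu g_s$ whenever $|t-s|\le h$. We make the assumptions of [1]: there are functions $n:[0,T]\to[1,\infty)$ and $\lambda:[0,T]\to(0,1]$ with the following properties.

* **(H1)** For each $t$ and $0\le|\alpha|\le3$, the derivatives $\partial_x^\alpha$ and $\partial_t\partial_x^\alpha$ of $b,\sigma_1,\dots,\sigma_d$ exist and are bounded by $n_t$ on $[(t-1)\vee0,t+1]\times B(x_t,1)$.
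* **(H2)** $M_1(t)\ge\lambda_tI$ for each $t$.
* **(H3)** $n,\lambda\in L(\mu,h)$.

**Theorem.** *Assume (H1)–(H3), and let $R:[0,T]\to(0,1]$ belong to $L(\mu,h)$. Set*
$$
f_t=\frac1h+\mu^7\Big(\frac{n_t^2}{R_t\sqrt{\lambda_t}}+\frac{n_t^6}{\lambda_t}\Big)+\frac{n_t^4}{\lambda_t}|\phi_t|^2 .
$$
*There is a constant $C_d$, depending only on $d$, such that*
$$
P\Big(\sup_{t\le T}|X_t-x_t|_{t,R_t}\le1\Big)\ \ge\ \exp\Big(-C_d\int_0^Tf_t\,dt\Big).\tag{1}
$$

### Previous results

Tube estimates go back to the support theorem of Stroock and Varadhan [3]. Bally, Fernández and Meda [4] gave quantitative bounds for locally elliptic Itô processes.

The main theorem of Bally and Caramellino [1, Theorem 3] states that, for constant $R\in(0,1)$ and any $\rho\in(0,1)$, the probability in (1) is at least
$$
\exp\Big(-C_{d,\rho}\,\mu^9\Big(\frac Th+\int_0^T\frac{n_t^{6(1+d\rho)}}{\lambda_t^{1+2d\rho}}\Big(\frac1R+|\phi_t|^2\Big)dt\Big)\Big).\tag{2}
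$$
Their proof starts from a conditionally Gaussian decomposition of iterated integrals. It then uses negative moments of a random determinant, positivity of a hypoelliptic density, a quantitative inverse function theorem, density bounds for perturbed Gaussians, tail bounds for multiple integrals, and chaining over a time grid.

The only other treatment we know is that of Bally, Caramellino and Pigato [2]. They concatenate short-time density estimates obtained with Malliavin calculus. They allow a variable radius and also prove an upper bound. Their lower bound (see Section 2 of preprint Part II) has a weight $C(\mu n_t/\lambda_t)^q$ with an unspecified exponent $q$. It assumes four space derivatives and $|\phi|^2\in L(\mu,h)$. Regularity of $|\phi|^2$ is also used implicitly in [1, §4.2], where a function containing $|\phi|^2$ is taken to lie in $L(\mu^8,h)$.

### What is new

Since $n_t\ge1\ge\lambda_t$ and $R_t\le1$,
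$$
f_t\le \frac1h+2\mu^7\,\frac{n_t^6}{\lambda_t}\Big(\frac1{R_t}+|\phi_t|^2\Big).
$$
So **(1) implies (2), even with $\rho=0$ and with $\mu^7$ in place of $\mu^9$**, for every $\phi\in L^2$. Section 3 shows that the rate $1/(R\sqrt\lambda)$ in (1) cannot be improved.

The main contribution is the proof, which is contained in Section 2. It uses no densities, hypoellipticity theorem, change of measure or time grid, and no result from [1] or [2]. The upper bound of [2] and the deterministic comparison of $|\cdot|_{t,R}$ with the control distance are separate results, which we do not treat.

Some ingredients have classical origins. Adding variables to reach a nilpotent model is the idea of Rothschild and Stein [5]. Raising a barrier to a large power is standard in Krylov–Safonov theory [6]. The cross term in our polynomial is in the spirit of hypocoercivity [7]. The second-order expansion also underlies [1], and the scale $r_t$ below is a continuous substitute for the time grid used there.

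## 2. Proof

We choose a small scale $r_t$ and describe $X_t-x_t$ by coordinates $z_t$ at that scale. These coordinates solve a model equation up to small errors. A polynomial inequality for the model then produces the submartingale.

**Conventions.** By (H2), $k\le d^2$. The constants $C$, and those implicit in $O(\cdot)$, depend only on $d$. In particular they do not depend on the parameter $\varepsilon\in(0,\frac12]$, which we take small depending only on $d$. Statements about time derivatives hold almost everywhere, and we often omit $t$. Put
$$
K=\frac{n^2}{\sqrt\lambda}\ge1,\qquad \gamma=\frac KR+n^2K^2 .
$$
Then $\gamma\in L(\mu^7,h)$ and $f=1/h+\mu^7\gamma+K^2|\phi|^2$.

### Step 1. The scale

Extend $f$ to an even, $2T$-periodic function on $\mathbb R$. It is locally integrable and at least $1/h$. Define
$$
q=\varepsilon^{-2}f,\qquad r_t=\varepsilon\int_t^\infty \exp\Big(-\int_t^sq\Big)\,ds,\qquad \kappa=\frac1r+q .
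$$
The function $r$ is positive, periodic and locally absolutely continuous, and
$$
\dot r/r=q-\varepsilon/r.\tag{3}
$$

**Lemma 1.** *On $[0,T]$,*
$$
\frac{Kr}{R}\le\varepsilon^2,\qquad nK\sqrt r\le\varepsilon,\qquad \frac{K(n+|\phi|)}{\sqrt r}\le\varepsilon\kappa .\tag{4}
$$
*Moreover $\int_0^T\kappa\le3\varepsilon^{-3}\int_0^Tf$.*

*Proof.* Fix $t\in[0,T]$ and put $c=\varepsilon^{-2}\gamma_t$. The extension of $f$ is its composition with the 1-Lipschitz map $s\mapsto\operatorname{dist}(s,2T\mathbb Z)$. Since $\gamma\in L(\mu^7,h)$, this gives $q\ge c$ on $[t,t+h]$. Also $q\ge1/h$ everywhere. Hence
$$
r_t\le\varepsilon\big(c^{-1}+he^{-ch}\big)\le 2\varepsilon/c\le\varepsilon^2/\gamma_t ,
$$
which proves the first two bounds. The third follows from $K(n+|\phi|)\le2\sqrt f=2\varepsilon\sqrt q$ and $2\sqrt{q/r}\le\kappa$.

Integrating (3) over a period gives $\varepsilon\int_0^{2T}r^{-1}=2\int_0^Tq$. Thus $\int_0^T\kappa\le(1+2/\varepsilon)\int_0^Tq$, which proves the last claim. ∎

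### Step 2. The coordinates

Let $E=\mathbb R^d\times\mathfrak{so}(d)$, where $\mathfrak{so}(d)$ is the space of antisymmetric matrices with the Frobenius inner product. Write $a_i=\sigma_i(t,x_t)$ and $a_{ij}=\sigma_{ij}(t,x_t)$. Define $A=A_t:E\to\mathbb R^k$ by
$$
A(\xi,\Omega)=\sum_i\xi_ia_i+\sum_{i,j}\Omega_{ij}(a_{ij}-a_{ji}).
$$
Then $AA^*=M_1$. So $A^+=A^*(AA^*)^{-1}$ is a right inverse of $A$ with operator norm at most $\lambda^{-1/2}$, and $\Pi=A^+A$ is the orthogonal projection onto the range of $A^+$.

For $v,w\in\mathbb R^d$ put $v\wedge w=\frac14(vw^*-wv^*)$. For $\Omega\in\mathfrak{so}(d)$,
$$
A(0,v\wedge w)=\tfrac12\sum_{i,j}v_iw_j(a_{ij}-a_{ji}),\qquad
\langle\Omega,v\wedge w\rangle=-\tfrac12\langle\Omega v,w\rangle,\qquad |v\wedge w|\le\tfrac12|v||w|.\tag{5}
$$

Let $Y=X-x$. Define processes $u\in\mathbb R^d$, $e\in\mathbb R^k$ and $\zeta=(\xi,\Omega)\in E$ by
$$
e=Y-\sum_iu_ia_i-\frac12\sum_{i,j}u_iu_ja_{ij},\qquad \zeta=\frac{A^+e}{r},\qquad u_t=W_t+\int_0^t(\xi_s-\phi_s)\,ds .\tag{6}
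$$
Here $\xi$ is a polynomial in $u$ with continuous adapted coefficients. Pathwise Picard iteration therefore gives a unique continuous adapted solution up to a possible blow-up time of $u$. Set
$$
v=\frac u{\sqrt r},\qquad z=(v,\zeta),\qquad Q(z)=|v|^4+|\zeta|^2,\qquad \theta=T\wedge\inf\{t:Q(z_t)=\tfrac14\},
$$
with $\inf\emptyset=\infty$. We have $z_0=0$ and $\Pi\zeta=\zeta$. The solution exists on all of $[0,\theta]$, because $Q$ would reach $\frac14$ before any blow-up.

The model equation involves a linear map $S(z):\mathbb R^d\to\mathbb R^d\times E$ and two vector fields:
$$
S(z)w=\big(w,\ \Pi(0,v\wedge w)\big),\qquad B(z)=\big(0,\ -\Pi(\xi,0)\big),\qquad D(z)=\big(v/2,\ \zeta\big).\tag{7}
$$
The map $S$ generates Brownian motion and its projected Lévy area. The field $B$ is the damping created by the feedback $\xi$ in (6), and $D$ generates dilations.

**Lemma 2.** *If $\varepsilon$ is small, then on $[0,\theta]$ we have $|Y_t|_{t,R_t}\le1$ and*
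$$
dz=r^{-1/2}\big(S+O(\varepsilon)\big)\,dW+\big(r^{-1}B-qD+O(\varepsilon\kappa)\big)\,dt .\tag{8}
$$

*Proof.* By (H1), $a_i=O(n)$, $a_{ij}=O(n^2)$ and $\dot x=O(n(1+|\phi|))$. Near $(t,x_t)$, the fields $\sigma_i$ and $\sigma_{ij}$ are Lipschitz in time and space, with constants $O(n)$ and $O(n^2)$. So $a_i$, $a_{ij}$ and $A$ are absolutely continuous, and
$$
\dot a_i=O\big(n^2(1+|\phi|)\big),\qquad \dot a_{ij},\ \dot A=O\big(n^3(1+|\phi|)\big).\tag{9}
$$

*The tube.* On $[0,\theta]$ we have $|u|\le\sqrt r$ and $e=rA\zeta=O(n^2r)$. Since $n\sqrt r\le\varepsilon$,
$$
Y=\sum_iu_ia_i+O(n^2r)=O(n\sqrt r).\tag{10}
$$
In particular $|Y|<1$ for small $\varepsilon$.

The norm $|Y|_{t,R}$ is the supremum of $\langle Y,\eta\rangle$ over all $\eta$ with $\langle M_R\eta,\eta\rangle\le1$. Such $\eta$ satisfy $\sum_i\langle a_i,\eta\rangle^2\le1/R$. They also satisfy $|\eta|\le1/(R\sqrt\lambda)$, because $M_R\ge R^2M_1$. By (10) and (4),
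$$
|Y|_{t,R}\le\sqrt{r/R}+CKr/R\le\varepsilon+C\varepsilon^2\le1 .
$$

*The equation.* Since $|Y|<1$, Taylor's formula, (H1) and (10) give
$$
\sigma_j(t,X)=a_j+\sum_iu_ia_{ij}+O(n^3r),
$$
$$
\sigma_{jj}(t,X)=a_{jj}+O(n^3\sqrt r),\qquad b(t,X)=b(t,x)+O(n^2\sqrt r).
$$
Therefore
$$
dY=\sum_j\Big(a_j+\sum_iu_ia_{ij}+O(n^3r)\Big)dW^j+\Big(\sum_j\big(\tfrac12a_{jj}-\phi^ja_j\big)+O(n^3\sqrt r)\Big)dt .
$$
Next apply Itô's formula to $Y-e=\sum u_ia_i+\frac12\sum u_iu_ja_{ij}$:
$$
\begin{aligned}
d(Y-e)={}&\sum_j\Big(a_j+\tfrac12\sum_iu_i(a_{ij}+a_{ji})\Big)dW^j\\
&+\Big(\sum_j\big(\tfrac12a_{jj}+(\xi_j-\phi^j)a_j\big)+O\big(n^2\sqrt r\,(1+|\phi|)\big)\Big)dt .
\end{aligned}
$$
The error here collects the terms $u_i\dot a_i$, $u_iu_j\dot a_{ij}$ and $u_i(\xi_j-\phi^j)(a_{ij}+a_{ji})$. They are bounded using (9), $|\xi|\le1$ and $n\sqrt r\le1$. Subtracting and using (5),
$$
de=A(0,u\wedge dW)-A(\xi,0)\,dt+O(n^3r)\,dW+O\big(n^2\sqrt r\,(n+|\phi|)\big)\,dt .
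$$
Multiply by $A^+/r$. The two error coefficients become $O(nK)$ and $O(K(n+|\phi|)/\sqrt r)$. So by (4),
$$
r^{-1}A^+de=r^{-1/2}\big(\Pi(0,v\wedge dW)+O(\varepsilon)\,dW\big)+\big(-r^{-1}\Pi(\xi,0)+O(\varepsilon\kappa)\big)dt .\tag{11}
$$
The product rule gives
$$
\begin{aligned}
d\zeta&=r^{-1}A^+de+r^{-1}\big(\tfrac{d}{dt}A^+\big)e\,dt-(\dot r/r)\,\zeta\,dt,\\
dv&=r^{-1/2}dW+r^{-1/2}(\xi-\phi)\,dt-(\dot r/r)\,(v/2)\,dt .
\end{aligned}\tag{12}
$$
By (3) and (4), $\dot r/r=q+O(\varepsilon\kappa)$ and $r^{-1/2}(\xi-\phi)=O(\varepsilon\kappa)$. Finally, differentiating $A^+=A^*(AA^*)^{-1}$ gives
$$
\tfrac{d}{dt}A^+=\big((I-\Pi)\dot A^*(A^+)^*-A^+\dot A\big)A^+ .
$$
Hence, by (9), $n\le r^{-1/2}$ and (4),
$$
\big|r^{-1}\big(\tfrac{d}{dt}A^+\big)e\big|\le2\lambda^{-1/2}\|\dot A\|\,|\zeta|=O\big(nK(1+|\phi|)\big)=O(\varepsilon\kappa).
$$
Inserting these bounds and (11) into (12) proves (8). ∎

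### Step 3. The polynomial

For $z=(v,\zeta)$ with $\zeta=(\xi,\Omega)$, put
$$
V(z)=|v|^4+|\zeta|^2-|\Omega v|^2,
$$
and let
$$
G=S^*\nabla V,\qquad \mathcal LV=\langle\nabla V,B\rangle+\tfrac12\operatorname{tr}\big(S^*\,\nabla^2V\,S\big).
$$
These are the noise coefficient and the drift of $V$ under the model equation $dz=S\,dW+B\,dt$. We will see that the noise vanishes only at $v=0$. There the drift is negative unless $z=0$: the damping acts on $\xi$, and the cross term $-|\Omega v|^2$ acts on $\Omega$.

**Lemma 3.** *There is $N=N(d)>0$ with the following property. Let $\Pi$ be any orthogonal projection of $E$, and define $S,B,D$ by (7). At every $z$ with $Q(z)\le\frac14$ and $\Pi\zeta=\zeta$,*
$$
\tfrac34Q\le V\le Q,\qquad \langle\nabla V,D\rangle\ge Q,\qquad \mathcal LV\le-Q+\tfrac1{16}+N|G|^2 .
$$

*Proof.* We have $|\Omega|\le|\zeta|\le\frac12$ and $|v|^2\le\frac12$. So $|\Omega v|^2\le\frac12|\zeta||v|^2\le Q/4$. This proves the first claim. It also proves the second, since $\langle\nabla V,D\rangle=2Q-3|\Omega v|^2$.

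*The noise.* For $w\in\mathbb R^d$, let $\Theta$ be the matrix component of $\Pi(0,v\wedge w)$. By $\Pi\zeta=\zeta$ and (5), $2\langle\zeta,\Pi(0,v\wedge w)\rangle=-\langle\Omega v,w\rangle$. Differentiating $V$ in the direction $Sw$ therefore gives
$$
\langle G,w\rangle=4|v|^2\langle v,w\rangle-\langle\Omega v,w\rangle-2\langle\Omega v,\Omega w\rangle-2\langle\Omega v,\Theta v\rangle .
$$
Take $w=v-4\Omega v$. Then $|w|\le3|v|$, and $|\Theta|\le4|v\wedge\Omega v|\le2|v||\Omega v|$. By antisymmetry, $\Omega v$ is orthogonal to both $v$ and $\Omega^2v$. Thus
$$
\langle G,w\rangle\ge4|v|^4+\big(4-2-4|v|^2\big)|\Omega v|^2\ge4|v|^4 ,
$$
and so $|G|\ge|v|^3$.

*The drift.* At $v=0$ we have $Sw=(w,0)$, and hence
$$
\mathcal LV(0,\zeta)=-2\langle\zeta,\Pi(\xi,0)\rangle-\tfrac12\Delta_v|\Omega v|^2=-2|\xi|^2-|\Omega|^2\le-|\zeta|^2 .
$$
Since $\|\Pi\|\le1$, $\mathcal LV$ is a polynomial in $z$ whose degree and coefficients are bounded in terms of $d$. It is therefore $C$-Lipschitz on $\{Q\le\frac14\}$. As $|v|^4\le|v|$, we get $\mathcal LV(v,\zeta)\le-Q+C|v|$. By Young's inequality, for a suitable $N$,
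$$
C|v|\le\tfrac1{16}+N|v|^6\le\tfrac1{16}+N|G|^2 .\qquad ∎
$$

### Step 4. The submartingale

On $[0,\theta]$ write $dV(z_t)=\langle g_t,dW_t\rangle+\beta_t\,dt$. The quantities $S$, $\nabla V$ and $\nabla^2V$ are $O(1)$ there. So (8) and Itô's formula give
$$
\sqrt r\,g=G+O(\varepsilon),\qquad \beta=r^{-1}\mathcal LV-q\langle\nabla V,D\rangle+O(\varepsilon\kappa).
$$
In particular $|G|^2=r|g|^2+O(\varepsilon)$. By Lemma 3,
$$
\beta\le\kappa\big(-V+\tfrac1{16}+C\varepsilon\big)+N|g|^2 .
$$
Now fix $\varepsilon=\varepsilon(d)$ so that Lemma 2 applies and $C\varepsilon\le\frac1{16}$. With $F_t=\frac18-V(z_t)$, we obtain
$$
\beta\le\kappa F+N|g|^2 .\tag{13}
$$

Let $\tau=\theta\wedge\inf\{t\le\theta:F_t=0\}$, so that $0\le F\le F_0=\frac18$ on $[0,\tau]$. Fix an integer $p=p(d)\ge N+2$ and put
$$
U_t=F_t^{\,p}\exp\Big(p\int_0^t\kappa\Big).
$$
By Itô's formula and (13), the drift of $U$ on $[0,\tau]$ is
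$$
pF^{p-2}e^{p\int_0^t\kappa}\Big(\kappa F^2-F\beta+\frac{p-1}2|g|^2\Big)
\ \ge\ pF^{p-2}e^{p\int_0^t\kappa}\Big(\frac{p-1}2-NF\Big)|g|^2\ \ge\ 0 .
$$
The function $\kappa$ is deterministic and integrable on $[0,T]$, so $U_{t\wedge\tau}$ is bounded. It is therefore a submartingale, and
$$
8^{-p}=U_0\le \mathbb E\,U_\tau\le8^{-p}\exp\Big(p\int_0^T\kappa\Big)\,P(F_\tau>0).
$$

If $F_\tau>0$, then $\tau=\theta$ and $Q(z_\theta)\le\frac43V(z_\theta)<\frac16$. This forces $\theta=T$, and by Lemma 2 the path then stays in the tube on all of $[0,T]$. Using Lemma 1,
$$
P\Big(\sup_{t\le T}|X_t-x_t|_{t,R_t}\le1\Big)\ge P(F_\tau>0)\ge\exp\Big(-3p\,\varepsilon^{-3}\int_0^Tf_t\,dt\Big).
$$
This is (1) with $C_d=3p\varepsilon^{-3}$. ∎

## 3. Sharpness of the leading term

Take $d=2$, $k=3$, $b=0$, $\phi=0$, $x_0=0$, and
$$
\sigma_1(y)=(1,0,y_1),\qquad \sigma_2(y)=(0,1,\delta y_1),\qquad 0<\delta\le\tfrac12 .
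$$
Then $x\equiv0$ and $M_R=\operatorname{diag}(R,R,2\delta^2R^2)$. The hypotheses hold with $n=3$, $\lambda=2\delta^2$ and $\mu=h=1$. Let $R\le\sqrt\lambda$ be constant and put $\ell=R\sqrt\lambda$.

Inside the tube, the third coordinate satisfies $|X^3|\le\ell$. The process $X^3_t-t/2$ is a martingale. So from any starting point with $|y_3|\le\ell$, the mean exit time of $X^3$ from $[-\ell,\ell]$ is at most $4\ell$. By Markov's inequality, the probability of remaining there for time $8\ell$ is at most $\frac12$. The Markov property and the Theorem now give
$$
\exp\Big(-\frac{CT}{R\sqrt\lambda}\Big)\ \le\ P\Big(\sup_{t\le T}|X_t|_{t,R}\le1\Big)\ \le\ 2\exp\Big(-\frac{T\log 2}{8R\sqrt\lambda}\Big).
$$
Thus the powers of $R$ and $\lambda$ in the leading term of (1) are optimal. In this example, (2) gives the rate $1/(R\lambda^{1+4\rho})$.
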